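\documentclass[a4paper,UKenglish,thm-restate]{lipics-v2021}
\usepackage{tikz}
\nolinenumbers
\hideLIPIcs

\newcommand{\paths}{\mathcal{P}}
\newcommand{\conv}{\operatorname{conv}}

\title{A Short Proof of Flip Connectivity for Plane Spanning Paths on Two Convex Layers}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Flip Connectivity on Two Convex Layers}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Computational geometry}
\keywords{flip graph, plane spanning path, convex layers}

\begin{document}
\maketitle

\begin{abstract}
A flip exchanges one edge of a plane spanning path so that another plane spanning path results.
It is a long-standing conjecture that flips connect all such paths on any point set in general position.
Kleist, Kramer, and Rieck proved this for point sets with at most two convex layers, also when one endpoint is fixed on the convex hull.

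We give a short, self-contained proof of both statements.
Its core is a single visibility argument, which shows that the points following the last hull point of a path can be moved, one by one, into earlier edges.
This leaves the order of the hull points unchanged, so the usual argument for convex position can be applied to that order.
\end{abstract}

\section{Introduction}

Many questions about reconfiguration ask whether one object can be turned into another in small steps.
They are conveniently phrased in terms of a \emph{flip graph}, whose vertices are the objects and whose edges are the steps.
Here the objects are the crossing-free straight-line paths through a finite point set, and a step, or \emph{flip}, exchanges one edge.
Since the new edge must touch an endpoint of the path, few flips may be available, and even connectivity is a difficult question.

\begin{conjecture}[Akl, Islam, and Meijer~\cite{AIM}]\label{conj:main}
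Any two plane spanning paths on a point set in general position are joined by a sequence of flips.
\end{conjecture}

Kleist, Kramer, and Rieck~\cite{KKR} confirmed the conjecture for sets with at most two convex layers, that is, for sets whose points inside the convex hull are themselves in convex position.

\subsection{Our contribution}

We reprove their result.
Write $\paths(S)$ for the set of plane spanning paths on $S$, and $\paths(S,s)$ for those having $s$ as an endpoint.
The result comes in a version with a fixed endpoint and a version without.

\begin{restatable}[\cite{KKR}]{theorem}{thmFixed}\label{thm:fixed}
If $S$ is in general position and has at most two convex layers, then $\paths(S,s)$ has a connected flip graph for each vertex $s$ of the convex hull of $S$.
\end{restatable}

\begin{restatable}[\cite{KKR}]{theorem}{thmFree}\label{thm:free}
If $S$ is in general position and has at most two convex layers, then $\paths(S)$ has a connected flip graph.
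\end{restatable}

The proof has two parts.
In Section~\ref{sec:reduction} we show, for any number of layers, that it suffices to \emph{retract} paths: to bring the end of a path to the convex hull without changing the order in which the hull points are visited.
In Section~\ref{sec:two} we retract all paths on two layers.

Two things make the proof short.
The first is that we measure progress only by the order of the hull points.
An inner end may therefore be inserted into \emph{any} earlier edge, even a hull edge.
The second is one sweep argument (Claim~\ref{cl:sweep}) that finds such an edge, regardless of what kinds of edges obstruct the view.
As a result, we need neither the suffix-independent paths of~\cite{KKR} nor its procedures for removing chords and cutting edges, and paths with two inner endpoints need no separate treatment.

\subsection{Related work}

\subparagraph*{Special point sets.}
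Akl et al.~\cite{AIM} settle convex position by increasing the number of hull edges in a path.
Aichholzer et al.~\cite{AKMOPV} treat sets with one inner point and generalized double circles.
They also reduce Conjecture~\ref{conj:main} to paths with a fixed endpoint, and further to paths with a fixed first edge.
Boucard, da Fonseca, and Rivier~\cite{BFR} treat sets in which all points but one are in convex position.

\subparagraph*{Two layers.}
Besides~\cite{KKR}, the closest work is a recent preprint of Avril, Gerard, and da Fonseca~\cite{AGF} on flip sequences of quadratic length for two-layer sets.
It distinguishes five kinds of edges and proceeds through nine lemmas with nested case distinctions.\footnote{We have seen this preprint only in part. The description rests on its title, its figures, and its diagram of lemmas.}
We aim at connectivity alone and do not recover a quadratic bound.

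\subparagraph*{Ideas we reuse.}
Our overall plan is that of~\cite{KKR}: fix a start on the hull, alternate between gaining a hull edge and returning the end to the hull, and apply induction once the first edge is a hull edge.
The insertion move of Lemma~\ref{lem:insert}, the Jordan curve argument in Section~\ref{sec:reduction}, and the exchange of the edge entering a suffix in Case~(2) of Section~\ref{sec:two} also occur there.
Our measure of progress adapts that of~\cite{AIM}.
Lemma~\ref{lem:exists} and the way we pass between different first edges and different starts go back to~\cite{AKMOPV}, and an observation like Claim~\ref{cl:free} is used in~\cite{BFR}.
We prove everything that we use from these papers.

\section{Basic concepts and tools}\label{sec:tools}

Throughout, $S$ is a finite non-empty set of points in the plane in general position (no three on a line), and \emph{path on $S$} means plane straight-line spanning path.
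Two distinct segments spanned by $S$ \emph{cross} if their relative interiors meet; in particular, segments with a common endpoint never cross.
In a plane graph on $S$, a point $u$ \emph{sees} a point $v$ if $uv$ crosses no edge.
Thus the two endpoints of an edge see each other.
The \emph{flip graph} of a set of paths joins two of them if they differ by the exchange of one edge.

\subparagraph*{Directed paths and rotations.}
An $st$-path $P$ is directed from its \emph{start} $s$ to its \emph{end} $t$, and $P[u,v]$ is its subpath from $u$ to $v$.
Suppose that $t$ sees a point $u$ whose successor $v$ is not $t$.
Then exchanging $uv$ for $ut$ is a flip,
\[
  s\dots u\,v\dots t \quad\longrightarrow\quad s\dots u\,t\dots v ,
\]
which reverses the part after $u$.
This is a P\'osa rotation~\cite{Posa}, and we call it the \emph{rotation at~$u$}.
When we flip a directed path, we always keep its start.

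\subparagraph*{Convex layers.}
The vertices of $\conv(S)$ are the \emph{outer} points of $S$, and all other points are \emph{inner}.
The sides of $\conv(S)$ are the \emph{hull edges} of $S$, and the endpoints of a hull edge are \emph{hull neighbours}.
A hull edge crosses no segment spanned by $S$.
The set $S$ has \emph{at most two layers} if its inner points are in convex position.
This property passes to subsets, because an inner point of a subset is an inner point of $S$.

\subparagraph*{Traces and retraction.}
The \emph{trace} of a directed path is the sequence of the outer points in the order in which the path visits them.
We call $S$ \emph{retractable} if every directed path on $S$, with an outer or an inner start, can be flipped to a path that has the same trace and ends at an outer point.

\subparagraph*{Two simple tools.}
The first tool provides paths with prescribed endpoints.

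\begin{lemma}\label{lem:exists}
For every outer point $s$ and every point $t\neq s$, there is an $st$-path on $S$.
\end{lemma}
\begin{proof}
This is clear for $|S|=2$.
Otherwise $s$ has a hull neighbour $s'\neq t$, which is outer in $S\setminus\{s\}$.
By induction there is an $s't$-path on $S\setminus\{s\}$, and we prepend the hull edge $ss'$.
\end{proof}

The second tool inserts the end of a path into an edge.

\begin{lemma}\label{lem:insert}
Suppose that the end $t$ of a path sees both endpoints of an edge $uv$ not incident to $t$.
Then at most two flips move $t$ between $u$ and $v$ and preserve the order of all other points.
\end{lemma}
\begin{proof}
Let $u$ precede $v$, and let $t'$ be the predecessor of $t$.
Rotate at $u$ and then, unless $t'=v$, at $t$:
\[
  s\dots u\,v\dots t'\,t
  \quad\longrightarrow\quad s\dots u\,t\,t'\dots v
  \quad\longrightarrow\quad s\dots u\,t\,v\dots t' .
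\]
The second rotation is valid because $tv$ crosses neither $ut$ nor an edge of the original path.
\end{proof}

\section{Retraction implies connectivity}\label{sec:reduction}

The result of this section does not depend on the number of layers.

\begin{theorem}\label{thm:reduction}
Suppose that every non-empty subset of $S$ is retractable.
Then the flip graph of $\paths(S,s)$ is connected for each outer point $s$, and so is the flip graph of $\paths(S)$.
\end{theorem}
\begin{proof}
We prove the first statement by induction on $|S|$, the case $|S|\le 2$ being trivial.
Let $s_1$ and $s_2$ be the hull neighbours of $s$.
The paths with first edge $ss_i$ are exactly the paths of $\paths(S\setminus\{s\},s_i)$ with $ss_i$ prepended, so by induction they are connected to each other.
By Lemma~\ref{lem:exists} there is an $s_1s_2$-path on $S\setminus\{s\}$.
Adding $ss_1$ or $ss_2$ to it gives two paths that differ by a flip.
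Hence all paths of $\paths(S,s)$ that begin with a hull edge lie in one component, and it suffices to find such a path in every component.

Let $h(P)$ count the pairs of consecutive points in the trace of $P$ that are hull neighbours.
In a given component, choose $P$ with $h(P)$ maximum.
As $S$ is retractable, we may assume that the end $t$ of $P$ is outer.
If $t\in\{s_1,s_2\}$, the rotation at $s$ gives a path that begins with a hull edge, as required.

Suppose that $t\notin\{s_1,s_2\}$.
Let $c$ and $d$ be the hull neighbours of $t$, where $P$ visits $c$ before~$d$, and let $c'\neq t$ be the other hull neighbour of $c$.
Then $P$ visits $c'$ before $c$.
Indeed, otherwise $s,c',c,t$ would be four distinct points in this cyclic order on the hull, and $P[s,c]$ and $P[c',t]$ would be disjoint curves in $\conv(S)$, contrary to the Jordan curve theorem.
So the point following $c$ in the trace is not $c'$.
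It is not $t$ either, since $d$ comes between $c$ and $t$.
The rotation at $c$ reverses the trace after $c$.
It thus replaces one consecutive pair not counted by $h$ with the counted pair $\{c,t\}$, and it keeps all other pairs.
This contradicts the choice of~$P$.

For the second statement, direct any path of $\paths(S)$ arbitrarily and retract it.
The result lies in $\paths(S,s)$ for some outer point $s$.
Each of these sets has a connected flip graph, and any two of them share a path by Lemma~\ref{lem:exists}.
\end{proof}

Sets in convex position have no inner points and are therefore retractable.
So Theorem~\ref{thm:reduction} and Lemma~\ref{lem:exists} give the following.

\begin{corollary}\label{cor:convex}
A directed path on a set in convex position can be flipped to end at any prescribed point other than its start.
\end{corollary}

\section{Retraction on two convex layers}\label{sec:two}

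It remains to verify the hypothesis of Theorem~\ref{thm:reduction}.
The idea is to rearrange the inner points at the end of the path until Lemma~\ref{lem:insert} moves one of them into an earlier edge.

\begin{lemma}\label{lem:retract}
Every point set $S$ with at most two layers is retractable.
\end{lemma}
\begin{proof}
Let $P$ be an $st$-path whose end $t$ is inner.
Let $a$ be the last outer point on $P$ and $b$ its successor.
Put $Q=P[s,a]$, and let $X$ be the set of points of $P[b,t]$.
We will flip $P$ to a path with the same trace and only $|X|-1$ points after $a$; repeating this proves the lemma.

Since $Q$ visits all outer points, each of its points has an edge in $Q$.
Since the inner points are in convex position, the only points of $S$ in $\conv(X)$ are those of $X$, and all of them are vertices of $\conv(X)$.

\begin{claim}\label{cl:free}
No edge of $P[s,b]$ crosses a segment spanned by $X$.
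\end{claim}
\begin{claimproof}
Suppose that such an edge $e$ crosses $yz$ with $y,z\in X$, and let $\ell$ be the line through $e$.
No endpoint of $e$ lies strictly between two points of $\conv(X)$, so $e$ contains all of $\ell\cap\conv(X)$.
The subpath of $P$ between $y$ and $z$ stays in $\conv(X)$ and joins the two sides of $\ell$, so it meets~$e$.
As $P$ is plane, it can do so only in $b$.
But this subpath contains $b$ only if $b\in\{y,z\}$, and neither $y$ nor $z$ lies on $\ell$.
\end{claimproof}

Thus flips of the directed path $P[b,t]$ on $X$ are also flips of $P$, and Corollary~\ref{cor:convex} yields:
\begin{equation}\label{eq:end}
\text{Keeping $P[s,b]$, we can flip $P$ to end at any point of $X\setminus\{b\}$.}
\end{equation}

To choose this point, we define a graph $G$ on $S$.
Take the edges of $Q$ and the hull edges of $X$ (one if $|X|=2$, none if $|X|=1$).
Then add every segment $ax$ with $x\in X$ that crosses none of these edges, and call these segments \emph{links}.
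By Claim~\ref{cl:free}, $G$ is plane and $ab$ is a link.
A segment from $X$ to $S\setminus X$ that meets the interior of $\conv(X)$ must leave it through a hull edge of $X$.
Therefore:
\begin{equation}\label{eq:see}
\text{If $x\in X$ sees $u\notin X$ in $G$, then $xu$ crosses no segment spanned by $X$.}
\end{equation}

From now on, visibility refers to $G$.
A \emph{corner} is a triple $(x,u,v)$ of distinct points such that $x\in X$, the point $x$ sees $u$, the segment $uv$ is an edge of $G$, and no edge of $G$ incident to $u$ meets the interior of the triangle $xuv$.

\begin{claim}\label{cl:sweep}
If $(x,u,v)$ is a corner, then some point of $X\setminus\{u\}$ sees both endpoints of $uv$ or both endpoints of an edge of $Q$.
\end{claim}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=1.05,
  pt/.style={circle,fill,inner sep=1.4pt},
  xp/.style={circle,draw,fill=white,inner sep=1.4pt}]
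\begin{scope}
  \fill[black!12] (0,0)--(-1.6,2.4)--(0.4615,2.4)--cycle;
  \draw[dotted] (-1.6,2.4)--(0,0)--(1.8,2.4);
  \draw[very thick] (-1.6,2.4)--(1.8,2.4);
  \draw (0,0)--(0.25,1.3)--(1.6,0.7)--cycle;
  \draw[dashed,thick] (0.25,1.3)--(-1.6,2.4);
  \node[xp,label=below:$x$] at (0,0) {};
  \node[xp,label=above right:$p$] at (0.25,1.3) {};
  \node[xp] at (1.6,0.7) {};
  \node[pt,label=above:$u$] at (-1.6,2.4) {};
  \node[pt,label=above:$v$] at (1.8,2.4) {};
  \node[above] at (0.4615,2.45) {$r$};
  \node at (-1.5,0) {(a)};
\end{scope}
\begin{scope}[xshift=6cm]
  \fill[black!12] (0,0)--(-1.6,2.4)--(0.4615,2.4)--cycle;
  \draw[dotted] (-1.6,2.4)--(0,0)--(1.8,2.4);
  \draw (-1.6,2.4)--(1.8,2.4);
  \draw[very thick] (0.25,1.3)--(2,0.8);
  \draw (0.25,1.3)--(2.2,1.7);
  \draw[dashed,thick] (0,0)--(0.25,1.3);
  \node[xp,label=below:$x$] at (0,0) {};
  \node[pt,label=left:$p$] at (0.25,1.3) {};
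  \node[pt,label=right:$q$] at (2,0.8) {};
  \node[pt] at (2.2,1.7) {};
  \node[pt,label=above:$u$] at (-1.6,2.4) {};
  \node[pt,label=above:$v$] at (1.8,2.4) {};
  \node[above] at (0.4615,2.45) {$r$};
  \node at (-1.5,0) {(b)};
\end{scope}
\end{tikzpicture}
\caption{The two steps in Claim~\ref{cl:sweep}, with points of $X$ in white. No edge enters the shaded triangle. The next corner is $(p,u,v)$ in (a) and $(x,p,q)$ in (b).}
\label{fig:sweep}
\end{figure}

\begin{claimproof}
Slide a point $r$ along the edge $uv$, away from $u$, until the segment $xr$ first contains a point $p\in S\setminus\{x,u\}$; see Figure~\ref{fig:sweep}.
Then no edge of $G$ meets the interior of the triangle $xur$.
Indeed, this interior contains no point of $S$, so such an edge would meet the boundary twice, and at least once outside the side $xr$.
It would then cross $xu$, cross $uv$, or be incident to $u$, all of which are excluded.
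Consequently, $p$ sees both $x$ and $u$.

If $p=v$, then $x$ sees $u$ and $v$, and we stop.
Otherwise $p$ lies inside the triangle $xuv$ and is therefore inner.
We pass to a new corner as follows.
\begin{description}
\item[(a)] If $p\in X$, then $(p,u,v)$ is a corner, as its triangle is contained in $xuv$.
Note that the line $pu$ separates $v$ from $x$.
\item[(b)] If $p\notin X$, then $p$ is a point of $Q$ other than $a$, so its edges in $G$ are its edges in $Q$.
None of them ends at $x$ or enters the triangle $xur$, so the line $xp$ separates each neighbour of $p$ from $u$.
Choose the neighbour $q$ that minimizes the angle $\angle xpq$.
Then $(x,p,q)$ is a corner, and $pq$ is an edge of $Q$.
\end{description}

We repeat this step and show that the process stops.
As long as the middle point of the corner is outer, each step either decreases the number of points inside the triangle, in~(a), or makes the middle point inner, in~(b).
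Once the middle point is inner, it stays inner.
For a corner $(x,u,v)$ with $u$ inner, the points $x$ and $u$ cut the cyclic sequence of the remaining inner points into two arcs, one on each side of the line $xu$.
Let $A$ be the arc on the side of $v$.
Then $p\in A$.
By the separations noted above, the arc of the next corner is the part of $A$ strictly between $p$ and $u$ in~(a), and strictly between $p$ and $x$ in~(b).
So the arc shrinks in every step, and the process stops.

The first point of the final corner lies in $X$ and sees both endpoints of the initial edge or of an edge of $Q$.
It remains to check that it differs from the initial middle point $u$.
If $u$ is outer, then $u\notin X$.
If $u$ is inner, then every point $p$ found in (a) or (b) lies in the initial arc, which does not contain $u$.
\end{claimproof}

We now find a point $y\in X$ that sees both endpoints of an edge of $Q$, and make it the end of the path.

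\begin{description}
\item[Case (1):] $|X|\geq 2$ and $ab$ is the only link.
\end{description}
The edges of $G$ at $b$ are $ba$ and one or two hull edges of $X$.
Among the latter, let $bx$ form the smallest angle with $ba$.
Then $(x,b,a)$ is a corner.
No point of $X\setminus\{b\}$ sees $a$, as this would give a second link.
So Claim~\ref{cl:sweep} yields a point $y\in X\setminus\{b\}$ that sees both endpoints of an edge of $Q$.
We make $y$ the end by~\eqref{eq:end}.

\begin{description}
\item[Case (2):] $X=\{b\}$, or there is a second link $ab'$.
\end{description}
Let $a'$ be the predecessor of $a$.
The edges of $G$ at $a$ are $aa'$ and the links.
Let $ax$ be the link that forms the smallest angle with $aa'$.
Then $(x,a,a')$ is a corner.
As $aa'$ belongs to $Q$, Claim~\ref{cl:sweep} yields a point $y\in X$ that sees both endpoints of an edge of $Q$.
If $X=\{b\}$, then $y$ is already the end, and if $y\neq b$, we use~\eqref{eq:end}.
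Otherwise we make $b'$ the end by~\eqref{eq:end} and rotate at $a$, which is valid by~\eqref{eq:see}.
This exchanges $ab$ for $ab'$ and makes $y=b$ the end.

\medskip
In both cases, the path now consists of $Q$, a link, and a path on $X$ that ends at $y$.
By~\eqref{eq:see}, the point $y$ sees both endpoints of an edge of $Q$ in this path as well.
Lemma~\ref{lem:insert} moves $y$ into that edge.
The resulting path has the same trace as $P$ and only $|X|-1$ points after $a$.
\end{proof}

If $S$ has at most two layers, then so do its subsets, and by Lemma~\ref{lem:retract} they are all retractable.
Theorem~\ref{thm:reduction} now gives both main results.

\thmFixed*
\thmFree*

\section{Discussion}

We have derived flip connectivity on two convex layers from one operation, the retraction of a path to its last outer point.
By Theorem~\ref{thm:reduction}, Conjecture~\ref{conj:main} would follow if every point set in general position were retractable.
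We do not know whether this is so.

The convex position of the inner points serves two purposes in our proof.
It keeps the rest of the path out of $\conv(X)$, so that the points of $X$ can be rearranged freely, and it forces the sweep in Claim~\ref{cl:sweep} to stop.
With three layers, earlier edges may reach into $\conv(X)$, and the sweep may circle around a point indefinitely.
An extension of the method would have to overcome both obstacles.

\end{document}
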